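\documentclass{amsart}

\usepackage{tikz, amsmath, amssymb, amsthm, xcolor, hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{\color{darkblue}#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfB}{\mathsf{B}}
\DeclareMathOperator{\Dem}{Dem}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}

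\begin{document}

\title{Brick polytopes and tangent spaces of brick manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A brick manifold is a general fiber of a Bott-Samelson map. Escobar showed that
its moment polytope is the brick polytope of Pilaud and Stump, and that the
maximal torus makes it toric exactly when the word is root independent, in which
case it is the toric variety of that polytope. We give an elementary proof of
these statements for all words and all semisimple groups. If chains of flags are
built from right to left, the root function of the subword complex lists tangent
weights. One Taylor expansion at a fixed point then yields the local cone, the
dimension and the lattice of the polytope. We do not need the
Atiyah--Guillemin--Sternberg theorem, Kleiman transversality, or any theorem
about subword complexes.
\end{abstract}

\maketitle

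\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A construction going back to Raoul Bott and Hans Samelson \cite{BS} turns a word
$Q$ in the simple reflections of a Weyl group into a tower of projective lines
that maps to the flag variety. The same word also gives two combinatorial
objects. One is the subword complex of Allen Knutson and Ezra Miller \cite{KM}.
The other is the brick polytope, due to Vincent Pilaud and Francisco Santos
\cite{PSa} in type A and to Pilaud and Christian Stump \cite{PS} in general.
Laura Escobar linked the two sides through a fiber of the Bott-Samelson map, the
brick manifold. Her main result \cite[Theorems 21 and 23]{Esc} has two parts. The
moment polytope of the brick manifold is the brick polytope, and the manifold is
the toric variety of this polytope exactly when $Q$ is root independent.

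Escobar's proof draws on three bodies of theory. Smoothness comes from Kleiman's
transversality theorem. The image of the moment map comes from symplectic
geometry, through the convexity theorem of Atiyah \cite{At} and
Guillemin--Sternberg \cite{GS}. The toric criterion needs the relation between
root configurations and the dimension of the polytope, which comes from the
theory of flips in \cite{PS}. More recently, Raj Gandhi and Gabe Udell \cite{GU}
obtained the moment polytope for a wider class of words in type A, again from the
weights of the fixed points. Lara Bossinger, Mikhail Gorsky and Jos\'e Simental
\cite{BGS} took Escobar's theorems as a starting point for the study of a larger
torus. The combinatorial side was carried further by Dennis Jahn and Stump
\cite{JS} and by Zijun Li \cite{Li}.

We prove both parts, as Theorems \ref{moment} and \ref{toric}, without any of
these three inputs. Let $A$ be the set of weights of the homogeneous coordinates
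on the brick manifold, and let $I$ be a facet of the subword complex, with brick
vector $\sfB(I)$ and root configuration $\sfr(I)$. The proof turns on the
inclusions
\[
 -\sfr(I)\ \subseteq\ A-\sfB(I)\ \subseteq\
 \{\text{sums of elements of }-\sfr(I)\}.
\]
They hold because $-\sfr(I)$ is the list of tangent weights at a fixed point
(Theorem \ref{tangent}), and because each coordinate has a nonzero Taylor series
there (Lemma \ref{taylor}). The toric criterion and the toric charts can be read
off from them. The same lemma shows that nonreduced subwords give no vertices. In
place of the convexity theorem we minimize one explicit function. All we assume
about $G/B$ is three textbook facts, stated at the start of Section
\ref{general}, and that section contains the whole proof.

\medskip
\noindent\textbf{Credits.} The theorems are Escobar's and the tools are
classical. What we contribute is the short route from the tools to the theorems.
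The product decomposition \eqref{product} is the mirror image of the one Escobar
uses for irreducibility; here it also gives smoothness and the tangent weights.
Bott-Samelson varieties are treated as configuration spaces by Magyar \cite{Mag},
and their fibers are analyzed through the walls met by a gallery by Gaussent
\cite{Gau} and H\"arterich \cite{Hae}. Lemma \ref{taylor} is an integral form of
the known description of the local cones of a moment polytope by isotropy weights
\cite{GS,Sj}. The function we minimize is that of Kempf and Ness \cite{KN}. For
convexity proved along a single orbit, see \cite{At}, \cite[\S4.2]{Ful} and
\cite{BG}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions and notation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Subword complexes}

Let $G$ be a connected complex semisimple group, $B$ a Borel subgroup and
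$T\subset B$ a maximal torus. We take $G$ simply connected, which changes neither
$G/B$ nor the $T$-orbits. Let $W$ be the Weyl group and $S$ its set of simple
reflections. Each $s\in S$ has a simple root $\alpha_s$ and a fundamental weight
$\omega_s$. Write $\Phi^+$ for the roots of $B$ and $\Phi^-=-\Phi^+$. The set
$\Inv(x):=\Phi^+\cap x\Phi^-$ has $\ell(x)$ elements for every $x\in W$.

Fix a word $Q=(q_1,\ldots,q_m)$ in $S$. Its \defn{Demazure product} $\Dem(Q)$ is
computed by multiplying the letters from left to right and skipping each letter
that would lower the length. Throughout,
\[
 w:=\Dem(Q),\qquad d:=m-\ell(w).
\]
We record a subword by its set of positions $J\subseteq[m]$. Once $J$ is given,
$x_k$ denotes the ordered product of the $q_j$ with $j\le k$ and $j\notin J$. In
particular $x_0=1$.

\begin{definition}
A set $J\subseteq[m]$ is \defn{admissible} if $x_m=w$. It is a \defn{facet} if in
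addition $|J|=d$, so that the letters outside $J$ form a reduced word for $w$.
The \defn{subword complex} $\Delta(Q,w)$ consists of all subsets of facets.
\end{definition}

Facets exist, since the positions skipped in computing $\Dem(Q)$ form one. Every
word for $w$ contains a reduced word for $w$, so admissible sets are faces of
$\Delta(Q,w)$.

\subsection{Brick polytopes}

The \defn{root function} and the \defn{brick vector} of an admissible set $J$ are
\[
 \sfr(J,k):=x_{k-1}\alpha_{q_k},\qquad
 \sfB(J):=\sum_{k=1}^m x_{k-1}\omega_{q_k}.
\]
Its \defn{root configuration} $\sfr(J)$ is the multiset of the $\sfr(J,k)$ with
$k\in J$.

\begin{definition}
The \defn{brick polytope} is
$\sfB(Q,w):=\conv\{\sfB(J): J\text{ admissible}\}$. We call $Q$ \defn{root
independent} if $\sfr(I)$ is linearly independent for some facet $I$.
\end{definition}

In \cite{PS} the convex hull is taken over facets only, and in \cite{Esc} root
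independence is tested at one vertex of the polytope, or at all of them. Theorems
\ref{moment} and \ref{toric} will show that these variants agree with the
definitions above.

\subsection{Toric varieties}\label{toricdef}

A normal irreducible $T$-variety is \defn{toric with respect to $T$} if it has a
dense $T$-orbit. As in \cite{Esc}, the action need not be faithful. Let $\Pi$ be
a polytope whose vertices differ by elements of a lattice $M$ of rank $\dim\Pi$.
The \defn{toric variety of $\Pi$} for the lattice $M$ is the variety that
contains the torus $T_M:=\Spec\C[M]$ as a dense open set and is covered by the
affine charts
\[
 \Spec\C[M\cap\cone(\Pi-a)]\ \supseteq\ T_M,\qquad a\text{ a vertex of }\Pi;
\]
see \cite[\S1.5]{Ful}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tangent weights for \texorpdfstring{$SL_n(\C)$}{SL(n,C)}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

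Two small examples show how the argument works. They are not used in the proofs.
For $SL_n(\C)$, a point of the brick manifold is a chain of $m+1$ flags in $\C^n$
from the standard flag to its image under $w$. If $q_k=s_i$, then step $k$ may
replace the subspace of dimension $i$. Multiplying together one Pl\"ucker
coordinate from each of the $m$ outgoing subspaces gives a homogeneous
coordinate.

\begin{example}\label{pentagon}
Take $n=3$ and $Q=(s_1,s_2,s_1,s_2,s_1)$. A chain is given by two lines
$L\subset\langle e_1,e_2\rangle$ and $L'\subset\langle e_2,e_3\rangle$ and a
plane $H$ containing both. The facet $I=\{1,2\}$ has
$\sfr(I)=\{\alpha_1,\alpha_2\}$. Its fixed point is the origin of the chart
\[
 L=\langle e_1+y_1e_2\rangle,\qquad L'=\langle e_2+y_2e_3\rangle,\qquad H=L+L',
\]
and the torus scales $y_1,y_2$ with weights $-\alpha_1,-\alpha_2$. The nonzero
homogeneous coordinates are the terms of
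\[
 (1+y_1)(1+y_2+y_1y_2)(1+y_2),
\]
and the term $y_1^iy_2^j$ has weight $\sfB(I)-i\alpha_1-j\alpha_2$. The Newton
polygon of this product is the brick polytope, drawn below with its vertices
labeled by facets.
\begin{center}
\begin{tikzpicture}[scale=0.9]
 \draw[thick] (0,0)--(1,0)--(2,1)--(2,2)--(0,2)--cycle;
 \foreach \x/\y in {0/0,1/0,0/1,1/1,2/1,0/2,1/2,2/2} \fill (\x,\y) circle (2pt);
 \node[left] at (0,0) {$\{1,2\}$};
 \node[right] at (1.1,0) {$\{2,3\}$};
 \node[right] at (2,1) {$\{3,4\}$};
 \node[right] at (2,2) {$\{4,5\}$};
 \node[left] at (0,2) {$\{1,5\}$};
\end{tikzpicture}
\end{center}
Since $\alpha_1$ and $\alpha_2$ are independent, the locus $y_1y_2\neq0$ is a
single orbit.
\end{example}

\begin{example}
Take $n=2$ and $Q=(s,s,s)$. The two middle flags are arbitrary, so the brick
manifold is $\Pe^1\times\Pe^1$. The set $J=\emptyset$ is admissible but is not a
facet. Its fixed point $(\langle e_2\rangle,\langle e_1\rangle)$ has the opposite
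tangent weights $\pm\alpha_s$. Accordingly $\sfB(J)=\omega_s$ is the midpoint of
the brick polytope $[-\omega_s,3\omega_s]$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tangent weights in the general case}\label{general}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $P_s=B\cup BsB$, and let $U$ and $U^-$ be the unipotent radicals of $B$ and
of the opposite Borel subgroup. We use the following standard facts; see for
instance \cite[Chapter 8]{Spr}.
\begin{itemize}
\item[(a)] The map $G/B\to G/P_s$ is a $\Pe^1$-bundle. We call its fibers
\defn{$s$-lines}. For $x\in W$, the $T$-fixed points of the $s$-line through $xB$
are $xB$ and $xsB$, and its tangent weight at $xB$ is $-x\alpha_s$.
\item[(b)] Let $V_s$ be the irreducible representation of highest weight
$\omega_s$, with highest weight vector $v_s$. The map $\pi_s:G/B\to\Pe(V_s)$,
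$gB\mapsto[gv_s]$, embeds every $s$-line and is constant on every $s'$-line with
$s'\neq s$.
\item[(c)] The map $u\mapsto uxB$ is an isomorphism from $U\cap xU^-x^{-1}$ onto
the cell $BxB/B$, which is open in its closure. If $x'$ is the longer of $x$ and
$xs$, then $\overline{BxB}\,P_s=\overline{Bx'B}$. Hence
$P_{q_1}\cdots P_{q_m}=\overline{BwB}$.
\end{itemize}

\begin{definition}
A \defn{chain} is a tuple $(F_0,\ldots,F_m)\in(G/B)^{m+1}$ in which $F_{k-1}$ and
$F_k$ lie on a common $q_k$-line for each $k$. The \defn{brick manifold} $X$ is
the projective variety of chains with $F_0=B$ and $F_m=wB$. The torus $T$ acts on
it diagonally.
\end{definition}

The map $[p_1,\ldots,p_m]\mapsto(B,p_1B,p_1p_2B,\ldots)$ identifies the
Bott-Samelson variety $(P_{q_1}\times\cdots\times P_{q_m})/B^m$ with the chains
that start at $B$, and the Bott-Samelson map $m_Q$ with $F_m$. So $X$ is the
fiber $m_Q^{-1}(wB/B)$ of \cite{Esc}. It is more convenient to fix the other end
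of the chain first.

\begin{theorem}\label{tangent}
The variety $X$ is smooth and irreducible of dimension $d$. Its $T$-fixed points
are the chains $p_J:=(x_0B,\ldots,x_mB)$ with $J$ admissible. The tangent weights
at $p_J$ are the elements of $-\sfr(J)$ together with $(d-|J|)/2$ pairs of
opposite roots.
\end{theorem}

\begin{proof}
The list of fixed points follows from (a). Let $Y$ be the variety of chains with
$F_m=wB$. Choosing $F_{m-1},\ldots,F_0$ in this order presents $Y$ as a tower of
$m$ equivariant $\Pe^1$-bundles, so $Y$ is smooth and irreducible. By (a), the
choice of $F_{k-1}$ contributes the tangent weight
$-x_{k-1}\alpha_{q_k}=-\sfr(J,k)$ at $p_J$.

By (c), the map $F_0:Y\to G/B$ has image
$wP_{q_m}\cdots P_{q_1}/B=w\overline{Bw^{-1}B}/B$, and $u\mapsto uB$ identifies
the group $N:=wUw^{-1}\cap U^-$ with an open subset $C$ of this image. As $N$
fixes $wB$, it acts on $Y$, and
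\begin{equation}\label{product}
 N\times X\longrightarrow F_0^{-1}(C),\qquad (u,p)\longmapsto up
\end{equation}
is an isomorphism. Its inverse sends $y$ to $(u,u^{-1}y)$, where $uB=F_0(y)$.
Since $F_0^{-1}(C)$ is open in $Y$, it follows that $X$ is smooth and irreducible
of dimension $m-\dim N=d$. The isomorphism is equivariant when $T$ acts on $N$ by
conjugation, and the Lie algebra of $N$ has weights $-\Inv(w)$. So the tangent
weights of $X$ at $p_J$ are the negatives of what is left of the list
$\sfr(J,1),\ldots,\sfr(J,m)$ after one copy of $\Inv(w)$ is removed.

To see what is left, follow $\Inv(x_k)$ as it goes from $\emptyset$ to $\Inv(w)$.
Nothing happens at a step $k\in J$. Let $k\notin J$ and $\beta=\sfr(J,k)$. Then
$x_k\Phi^-$ is $x_{k-1}\Phi^-$ with $-\beta$ replaced by $\beta$, so the step
inserts $\beta$ if $\beta$ is positive and deletes $-\beta$ if $\beta$ is
negative. Match each deletion with the latest earlier insertion of the deleted
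root. Matched steps carry opposite roots, and the unmatched steps $k\notin J$
carry each root of $\Inv(w)$ once.
\end{proof}

\subsection{The moment map in coordinates}

By (b), each $\pi_{q_k}(F_{k-1})$ embeds the fibers of the corresponding step of
the tower $Y$. Together with the Segre map, these $m$ maps therefore give an
equivariant closed embedding
\[
 X\subseteq Y\hookrightarrow\Pe(V_{q_1}\otimes\cdots\otimes V_{q_m}).
\]
Give each $V_s$ a Hermitian product invariant under the compact form of $G$, and
an orthonormal basis of weight vectors. The products of these bases define
homogeneous coordinates. Discard the coordinates that vanish identically on $X$,
and call the remaining ones $z_0,\ldots,z_h$. An element $t\in T$ multiplies
$z_i$ by $t^{a_i}$ for some weight $a_i$, and we set
\[
 A:=\{a_0,\ldots,a_h\}.
\]
Since $X$ is irreducible, we can fix a point
\[
 p^\circ=[c_0:\cdots:c_h]\in X\qquad\text{with all }c_i\neq0.
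\]
The fixed point $p_J=[x_0v_{q_1}\otimes\cdots\otimes x_{m-1}v_{q_m}]$ is a
coordinate point of weight $\sfB(J)$, because the weights $x\omega_s$ have
multiplicity one in $V_s$.

The \defn{moment map} is
\begin{equation}\label{mu}
 \mu([z_0:\cdots:z_h])=\frac{\sum_i|z_i|^2a_i}{\sum_i|z_i|^2}.
\end{equation}
This is the map of \cite{Esc} written in coordinates. Indeed, the same formula on
$\Pe(V_s)$, composed with $\pi_s$, gives the moment map $\mu_s$ coming from the
coadjoint orbit of $\omega_s$. The formula is additive on tensor products, so
$\mu=\sum_k\mu_{q_k}(F_{k-1})$. One may also use $\sum_k\mu_{q_k}(F_k)$, as in
the type A part of \cite{Esc}. This only translates the picture, since by (b) the
difference telescopes to the constant $\sum_{s\in S}(w\omega_s-\omega_s)$.

\begin{lemma}\label{taylor}
If $\beta_1,\ldots,\beta_d$ are the tangent weights of $X$ at $p_J$, then
\[
 \{\beta_1,\ldots,\beta_d\}\ \subseteq\ A-\sfB(J)\ \subseteq\
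 \N\beta_1+\cdots+\N\beta_d,
\]
where $\N=\{0,1,2,\ldots\}$.
\end{lemma}

\begin{proof}
Number the coordinates so that $p_J=[1:0:\cdots:0]$; then $a_0=\sfB(J)$. The
affine coordinates $y_i=z_i/z_0$ satisfy $y_i(tp)=t^{a_i-a_0}y_i(p)$, and their
differentials span the cotangent space of $X$ at $p_J$. After renumbering,
$y_1,\ldots,y_d$ are thus local coordinates on $X$, and $\beta_i=a_i-a_0$ for
$1\le i\le d$. This is the first inclusion.

Now expand any $y_i$ as a power series in $y_1,\ldots,y_d$. The series is
nonzero, because $X$ is irreducible and $z_i$ does not vanish identically on it.
Let $y_1^{n_1}\cdots y_d^{n_d}$ be a monomial that occurs. By uniqueness of the
expansion, $T$ scales this monomial and $y_i$ by the same character. Hence
$a_i-a_0=\sum_j n_j\beta_j$.
\end{proof}

\subsection{Moment polytopes and toric brick manifolds}

We can now prove the two parts of Escobar's result.

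\begin{theorem}\label{moment}
For every word $Q$ we have $\mu(X)=\conv A=\sfB(Q,w)$. If $J$ is admissible and
$\sfB(J)$ is a vertex of this polytope, then $J$ is a facet.
\end{theorem}

\begin{proof}
Let $E$ be the real span of the coroots, identified with its dual by a Euclidean
product. For $\xi\in E$, the element $\exp\xi\in T$ multiplies $z_i$ by
$e^{\langle a_i,\xi\rangle}$.

Every $\sfB(J)$ lies in $A$. Conversely, let $a$ be a vertex of $\conv A$, and
choose $\xi\in E$ whose maximum on $A$ is attained only at $a$. As
$\tau\to+\infty$, the point $\exp(\tau\xi)p^\circ$ tends to a point of $X$ whose
nonzero coordinates all have weight $a$. This point is fixed, so it is some
$p_J$, and $a=\sfB(J)$. Hence $\conv A=\sfB(Q,w)$.

If an admissible $J$ is not a facet, then $p_J$ has a pair of tangent weights
$\pm\beta$ by Theorem \ref{tangent}. Lemma \ref{taylor} gives
$\sfB(J)\pm\beta\in A$, so $\sfB(J)$ is not a vertex.

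Formula \eqref{mu} shows that $\mu(X)\subseteq\conv A$. For the reverse
inclusion, let $b\in\conv A$ and define $g:E\to\R$ by
\[
 g(\xi)=\tfrac12\log\sum_i|c_i|^2e^{2\langle a_i-b,\xi\rangle},
 \qquad\text{so that}\qquad
 \nabla g(\xi)=\mu(\exp(\xi)p^\circ)-b.
\]
For each $\xi$ some $\langle a_i-b,\xi\rangle$ is nonnegative, so
$g\geq\min_i\log|c_i|$. For every $\varepsilon>0$ the function
$g(\xi)+\varepsilon\sqrt{1+|\xi|^2}$ therefore attains a minimum, and there
$|\nabla g|\le\varepsilon$. So $b$ lies in the closure of $\mu(X)$, which equals
$\mu(X)$ because $X$ is compact.
\end{proof}

\begin{theorem}\label{toric}
The lattice $M$ generated by $\sfr(I)$ is the same for all facets $I$. The brick
manifold $X$ is toric with respect to $T$ if and only if $Q$ is root independent.
In that case $X$ is the toric variety of $\sfB(Q,w)$ for the lattice $M$.
\end{theorem}

\begin{proof}
Let $I$ be a facet. By Theorem \ref{tangent} and Lemma \ref{taylor},
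\begin{equation}\label{monoid}
 A-\sfB(I)\ \text{ and }\ -\sfr(I)\ \text{ generate the same monoid.}
\end{equation}
So $M$ is the lattice generated by all differences $a_i-a_j$, whatever $I$ is. It
follows that $T$ acts on $X$ through its quotient $T_M$, and that $p^\circ$ has
trivial stabilizer in $T_M$. The largest dimension of an orbit is therefore
$\rank M$. As $X$ is smooth and irreducible of dimension $d$, it is toric if and
only if $\rank M=d$, that is, if and only if the $d$ roots in $\sfr(I)$ are
independent.

Assume that they are, and identify $T_M$ with the dense orbit $Tp^\circ$. On this
orbit $z_i/z_j$ is a nonzero multiple of the character $a_i-a_j$. So the
coordinate ring of the chart $X\cap\{z_j\neq0\}$ is the subalgebra of $\C[M]$
spanned by the monoid that $A-a_j$ generates. If $a_j$ is a vertex of
$\sfB(Q,w)$, then $a_j=\sfB(I)$ for a facet $I$ by Theorem \ref{moment}. By
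\eqref{monoid} the monoid is then generated by a basis of $M$, so it contains
every point of $M$ in the cone it spans. Thus
\[
 X\cap\{z_j\neq0\}=\Spec\C\big[M\cap\cone(\sfB(Q,w)-a_j)\big],
\]
and these are the charts of Section \ref{toricdef}.

It remains to see that they cover $X$. Each $a_i$ is a rational convex
combination of vertices, say $na_i=\sum_j n_ja_j$ with $n_j\in\N$ and
$n=\sum_jn_j>0$. Then $z_i^n$ is a constant multiple of $\prod_j z_j^{n_j}$ on
the dense orbit, and hence on $X$. So wherever $z_i\neq0$, some coordinate whose
weight is a vertex is also nonzero.
\end{proof}

The statement in \cite{Esc} also lists the inequalities
$\ell(w)<|Q|\le\ell(w)+\dim T$. The first is the standing assumption there that
$Q$ is not reduced, and it only excludes the case in which $X$ is a point. The
second follows from root independence.

Taking real cones in \eqref{monoid} gives
$\cone(\sfB(Q,w)-\sfB(I))=\cone(-\sfr(I))$ for every word and every facet. For
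Weyl groups and $w=\Dem(Q)$ this recovers the description of the local cones in
\cite{PS} and, up to a sign convention, in \cite[Theorem 4.4]{JS}. The lattice
$M$ appears in \cite{Li}, where its independence of $I$ is deduced from flips.

\begin{example}
In general $M$ cannot be replaced by the root lattice. In type $C_2$ let
$\alpha_1=e_1-e_2$ and $\alpha_2=2e_2$, and take $Q=(s_2,s_2,s_1,s_2,s_2,s_1)$.
The facet $\{1,4\}$ has root configuration $\{2e_2,2e_1\}$. These roots are
primitive in the root lattice and generate a sublattice of index two. So the
toric variety of $\sfB(Q,w)$ for the root lattice is singular, while $X$ is
smooth.
\end{example}

Finally we recover the application to associahedra in \cite{Esc}.

\begin{cor}
Let $Q$ consist of a word $\mathbf c$ that uses each simple reflection once,
followed by a reduced word for the longest element $w_0$. Then $X$ is the toric
variety of $\sfB(Q,w_0)$ for the root lattice.
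\end{cor}

\begin{proof}
Here $w=w_0$, and the positions of $\mathbf c$ form a facet whose root
configuration is the set of simple roots. Apply Theorem \ref{toric}.
\end{proof}

When the reduced word is the $\mathbf c$-sorting word of $w_0$, Pilaud and Stump
\cite{PS} identify $\sfB(Q,w_0)$ with a translate of the generalized
associahedron of Hohlweg, Lange and Thomas \cite{HLT}.

\end{document}
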